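\documentclass[11pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{named}[theorem]{}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathsf{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\oG}{\overline{G}}
\newcommand{\osi}{\overline{\sigma}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\ochi}{\overline{\chi}}
\newcommand{\obe}{\overline{\beta}}
\newcommand{\Nat}{\mathrm{Nat}}

\begin{document}

\title[Fundamental Theorem without braiding]
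{The Fundamental Theorem for\\ compatible weak entwinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesablishvili and Wisbauer proved a Fundamental Theorem of Hopf modules for weak
braided bimonads on Cauchy complete categories. Both their antipode and their proof
depend on a weak Yang-Baxter operator. We remove this operator and prove a
Fundamental Theorem for every compatible weak entwining on an endofunctor.
Whenever the coinvariants functor exists, there is an antipode if and only if this
functor is monadic (or just conservative) and its monad is separable. Antipodes
then correspond bijectively to the separability structures of the monad.
The braided theorem follows, with weaker conditions. Examples show that the new
setting is strictly larger and that separability cannot be omitted: every nonzero
finite dimensional algebra is the base of an entwining whose coinvariants functor
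is monadic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Fundamental Theorem of Hopf modules has been carried over to many
generalisations of Hopf algebras. For weak Hopf algebras it is due to B\"ohm, Nill
and Szlach\'anyi \cite{BNS}, and for weak braided Hopf algebras to Alonso \'Alvarez
et al.\ \cite{AVR}. On Cauchy complete categories, Mesablishvili and Wisbauer proved
it for bimonads \cite{MW-Bim,MW-Notes} and for weak braided bimonads \cite{MW}.
Bimonads only need an entwining, whereas the weak version asks for a weak Yang-Baxter
operator $\tau$ and seven further groups of axioms. Our aim is to prove the weak
version from the entwining alone.

Let $H$ be an endofunctor on a Cauchy complete category $\A$ with a monad and a
comonad structure, and let $\omega:HH\to HH$ be a compatible weak entwining. There is
a category $\M$ of Hopf modules and a free Hopf module functor $K:\A\to\M$. A right
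adjoint $R$ of $K$ generates a monad $B=RK$ and gives the diagram
$$\xymatrix@C=.6in@R=.25in{
\A \ar[r]^{K}\ar[dr]_{\phi_B} & \M \ar[d]^{\widetilde R}\ar[r]^{R} & \A\\
 & \A_B \ar[ur]_{U_B} & .}$$
For a weak braided bimonad, \cite[Theorem 7.6]{MW} states that the following are
equivalent: there is an antipode; $K$ has both adjoints and the right one is monadic;
$K$ has both adjoints and the left one is comonadic; the Galois map $\gamma$ is
invertible; its dual $\gamma'$ is invertible. The operator $\tau$ is needed there to
show that $B$ is separable Frobenius, and already to state the antipode axioms
$$1*S=\xi,\qquad S*1=\oxi,\qquad S*1*S=S,$$
since $\oxi$ is built from $\tau$.

We replace the second axiom by the requirement that $S*1$ be coinvariant and
invariant (Definition \ref{def-S}). Our main result, Theorem \ref{main}, holds for
\emph{every} compatible weak entwining. If $R$ exists, it gives
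$$\text{antipode}\iff R\text{ separable}\iff
B\text{ separable and }\widetilde R\text{ an equivalence},$$
and a bijection between antipodes and separability structures of $B$. It also
characterises antipodes by $\gamma$ and by $\gamma'$ without assuming any adjoint.

Section \ref{Prel} collects the preliminaries. In Section \ref{Base} we introduce
\emph{base maps}, which take over the role of $\oxi$, and identify them with
separability structures. Antipodes are studied in Section \ref{Anti}, where they are
also shown to determine $\omega$. Section \ref{Fund} contains the Fundamental Theorem
and a one-sided version, describing when $K$ is a Frobenius functor
(Theorem \ref{frob}).

In Section \ref{Braid} we return to weak braided bimonads and obtain
\cite[Theorem 7.6]{MW} with weaker conditions: it suffices that $K$ has one
conservative adjoint. The examples in that section show that Theorem \ref{main}
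applies to entwinings which come from no $\tau$, that the equivalences of \cite{MW}
fail in general if separability is left out, and that an antipode need not force the
existence of $R$.

Some of our tools are adapted from earlier work. The computation in Proposition
\ref{key} follows the pattern known from weak cleft extensions \cite{AVRR}; see
also B\"ohm and Vercruysse \cite{BV} for structure theorems for cleft bicomodules over
rings. Proposition \ref{no-omega} is a version of Brzezi\'nski's canonical weak
entwining \cite[Example 2.4]{Br}. Theorem \ref{frob} is modelled on a result of Saracco
for bialgebras \cite{Sa}, which Bottegoni, Ferri and Saracco \cite{BFS} extended to
bimonoids in braided monoidal categories; these papers do not treat weak structures.
The theories in \cite{BLS,CB,BL} use monoidal or duoidal structures, and in general
their monad and comonad live on different functors. That situation is not considered
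here.

\section{Preliminaries}\label{Prel}

Throughout, $\A$ is a Cauchy complete category, that is, idempotents split in $\A$,
and $H:\A\to\A$ carries a monad structure $(m,e)$ and a comonad structure
$(\delta,\ve)$.

\begin{para}\label{conv}{\bf Convolution.}
The convolution product on $\Nat(H,H)$ is $f*g=m\cdot fg\cdot\delta$. The symbol $1$
always denotes an identity, and not the convolution unit $e\cdot\ve$. Put
$$\sigma=Hm\cdot\delta H,\quad \osi=mH\cdot H\delta,\quad
\delta^\circ=\sigma\cdot eH,\quad m^\circ=\ve H\cdot\osi,$$
and $f^\sharp=Hm\cdot HfH\cdot\delta H$ for $f\in\Nat(H,H)$. Then
$$1^\sharp=\sigma,\quad (f*g)^\sharp=f^\sharp\cdot g^\sharp,\quad
f^\sharp\cdot He=Hf\cdot\delta,\quad \ve H\cdot f^\sharp=m\cdot fH.$$
It is well known that $f\mapsto f^\sharp$ is a bijection onto the natural
transformations $t:HH\to HH$ with
\begin{equation}\label{bilin}
\delta H\cdot t=Ht\cdot\delta H,\qquad t\cdot Hm=Hm\cdot tH.
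\end{equation}
Indeed, the first equation gives $t=H(\ve H\cdot t)\cdot\delta H$, and the second gives
$\ve H\cdot t=m\cdot fH$ with $f=\ve H\cdot t\cdot He$.
\end{para}

\begin{para}\label{entw}{\bf Compatible weak entwinings.}
For $\omega:HH\to HH$ put $\xi=\ve H\cdot\omega\cdot eH$. Following \cite{CDG},
\cite{Bo} and \cite[5.1]{MW}, we call $\bH=(H,m,e,\delta,\ve,\omega)$ a
\emph{compatible weak entwining} if
\begin{gather}
\omega\cdot mH=Hm\cdot\omega H\cdot H\omega,\qquad
\delta H\cdot\omega=H\omega\cdot\omega H\cdot H\delta,\label{E1}\\
\omega\cdot eH=H\xi\cdot\delta,\qquad \ve H\cdot\omega=m\cdot H\xi,\label{E2}\\
\delta\cdot m=Hm\cdot\omega H\cdot H\delta.\label{C}
\end{gather}
(The second equation in (\ref{E2}) is misprinted in the arXiv version of \cite{MW}.)
Unless stated otherwise, $\bH$ is such a structure.

A \emph{Hopf module}, or mixed bimodule, is a triple $X=(a,h,\theta)$ with a module
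structure $h:Ha\to a$ and a comodule structure $\theta:a\to Ha$ such that
$\theta\cdot h=Hh\cdot\omega_a\cdot H\theta$. Hopf modules form a Cauchy complete
category $\M$ with forgetful functor $U:\M\to\A$. By (\ref{C}) there is a functor
$$K:\A\to\M,\qquad c\mapsto(Hc,m_c,\delta_c).$$
Its values are the \emph{free} Hopf modules. We write $\PP$ for the full subcategory of
$\M$ formed by their retracts.
\end{para}

\begin{para}\label{dual}{\bf Duality.}
Passing to $\A^{\rm op}$ interchanges $(m,e)$ with $(\delta,\ve)$, $h$ with $\theta$,
$\sigma$ with $\osi$, and $\delta^\circ$ with $m^\circ$. It preserves the axioms
(\ref{E1})--(\ref{C}), as well as $\xi$, the product $f*g$ and the functor $K$. So each
statement below has a dual.
\end{para}

\begin{para}\label{hat}{\bf Operators on Hopf modules.}
Any $f\in\Nat(H,H)$ defines a natural transformation $\wh f:U\to U$ by
$\wh f_X=h\cdot f_a\cdot\theta$. By (co)associativity,
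\begin{equation}\label{hat-eq}
\wh f_{Kc}=(f*1)_c,\qquad (\wh{g*f})_X=h\cdot g_a\cdot H\wh f_X\cdot\theta .
\end{equation}
Applying $\ve_a$ to
$\theta=\theta\cdot h\cdot e_a=Hh\cdot\omega_a\cdot e_{Ha}\cdot\theta$ gives
\begin{equation}\label{xi-eq}
\wh\xi=1,\qquad\text{and in particular}\qquad \xi*1=1.
\end{equation}
\end{para}

\begin{para}\label{coinv}{\bf Coinvariant and invariant morphisms.}
For $X=(a,h,\theta)$ put
$$\theta^\circ=Hh\cdot\delta_a\cdot e_a,\qquad h^\circ=\ve_a\cdot m_a\cdot H\theta.$$
A morphism $f:c\to a$ is \emph{coinvariant} if $\theta\cdot f=\theta^\circ\cdot f$.
Dually, $g:a\to c$ is \emph{invariant} if $g\cdot h=g\cdot h^\circ$. For $X=Kd$ we have
$\theta^\circ=\delta^\circ_d$ and $h^\circ=m^\circ_d$.
\end{para}

\begin{lemma}\label{rep}
The map $f\mapsto h\cdot Hf$ is a bijection from coinvariant morphisms $c\to a$ to
$\M(Kc,X)$, with inverse $\varphi\mapsto\varphi\cdot e_c$. Dually,
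$g\mapsto Hg\cdot\theta$ is a bijection from invariant morphisms $a\to c$ to $\M(X,Kc)$,
with inverse $\varphi\mapsto\ve_c\cdot\varphi$.
\end{lemma}
\begin{proof}
The module morphisms $Hc\to a$ are the $h\cdot Hf$. Such a morphism is colinear if and
only if $\theta\cdot h\cdot Hf=Hh\cdot\delta_a\cdot Hf$. Precomposing this equation with
$e_c$ shows that $f$ is coinvariant. Conversely, for coinvariant $f$, (\ref{C}) yields
\begin{align*}
\theta\cdot h\cdot Hf&=Hh\cdot\omega_a\cdot H\theta^\circ\cdot Hf\\
&=Hh\cdot Hm_a\cdot\omega_{Ha}\cdot H\delta_a\cdot He_a\cdot Hf
=Hh\cdot\delta_a\cdot Hf.\qedhere
\end{align*}
\end{proof}

Thus $K$ has a right adjoint $R$ if and only if each pair $(\theta,\theta^\circ)$ has an
equaliser $\iota_X:RX\to a$, and the counit is then $h\cdot H\iota_X$. A coinvariant
morphism stays coinvariant if it is preceded by any morphism of $\A$ or followed by a
morphism of $\M$.

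We call $\pi:H\to H$ (co)invariant if each $\pi_c$ is so with respect to $Kc$. By Lemma
\ref{rep}, coinvariance and invariance of $\pi$ mean, respectively,
\begin{equation}\label{pi-eq}
\delta\cdot m\cdot H\pi=\sigma\cdot H\pi,\qquad
H\pi\cdot\delta\cdot m=H\pi\cdot\osi .
\end{equation}

\begin{para}\label{G}{\bf The Hopf modules $G(a,h)$.}
We recall a construction from \cite{Bo} and \cite[5.3]{MW}. For a module $(a,h)$ put
$\lambda_h=Hh\cdot\omega_a$. By (\ref{E1}),
$$\lambda_h\cdot m_{Ha}=\lambda_h\cdot H\lambda_h,\qquad
\delta_a\cdot\lambda_h=H\lambda_h\cdot\omega_{Ha}\cdot H\delta_a.$$
So $\kappa_h=\lambda_h\cdot e_{Ha}$ is an idempotent with
$\kappa_h\cdot\lambda_h=\lambda_h=\lambda_h\cdot H\kappa_h$. By (\ref{E2}) it equals
$H(h\cdot\xi_a)\cdot\delta_a$, and hence it is colinear. A splitting $\kappa_h=i\cdot p$
therefore gives a Hopf module $G(a,h)$ with action $p\cdot\lambda_h\cdot Hi$ and coaction
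$Hp\cdot\delta_a\cdot i$. For a module morphism $g$, the morphism $Hg$ commutes with the
maps $\lambda_h$, $\delta_a$, $\kappa_h$, so $p\cdot Hg\cdot i$ lies in $\M$. For a Hopf
module $X=(a,h,\theta)$ we have $\kappa_h\cdot\theta=\theta$, and
$p\cdot\theta:X\to G(a,h)$ lies in $\M$.

Put $\oG c=G(Hc,m_c)$. Here the structure maps are
$$\lambda=Hm\cdot\omega H,\qquad \kappa=\xi^\sharp=i\cdot p.$$
From (\ref{C}) and (\ref{xi-eq}) we get
\begin{equation}\label{sigma-eq}
\lambda\cdot H\sigma=\sigma\cdot mH,\qquad\kappa\cdot\sigma=\sigma,
\end{equation}
so $p\cdot\sigma$ is a morphism $K(Hc)\to\oG c$ in $\M$. By (\ref{E2}),
\begin{equation}\label{eps-lambda}
\ve H\cdot\lambda=m\cdot H(m\cdot\xi H)=m\cdot H(\ve H\cdot\kappa).
\end{equation}
Consequently, for $f\in\Nat(H,H)$,
\begin{equation}\label{hat-G}
i\cdot\wh f_{\oG}\cdot p=\lambda\cdot fHH\cdot\delta H,\qquad
\ve H\cdot i\cdot\wh f_{\oG}\cdot p=m\cdot(f*\xi)H .
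\end{equation}
\end{para}

\section{Base maps and separable monads}\label{Base}

\begin{para}\label{def-base}{\bf Definition.}
A \emph{base map} of $\bH$ is a natural transformation $\pi:H\to H$ such that
\begin{enumerate}
\item[(1)] $\pi$ is coinvariant and invariant;
\item[(2)] $1*\pi=1$;
\item[(3)] $\varphi\cdot\pi_c=\pi_d\cdot\varphi$ for every $\varphi:Kc\to Kd$ in $\M$.
\end{enumerate}
It is called \emph{normal} if $\pi\cdot e=e$ and $\ve\cdot\pi=\ve$.
Both notions are self-dual.
\end{para}

For a base map $\pi$, the composite $m\cdot H\pi:KH\to K$ lies in $\M$. So (3) gives
$\pi\cdot m\cdot H\pi=m\cdot H\pi\cdot\pi H$. Precomposing with $\delta$ and using (2), we
obtain $\pi=\pi*\pi$.

\begin{para}\label{base}{\bf The base monad.}
We say that the \emph{base} of $\bH$ exists if $(\delta,\delta^\circ)$ has a pointwise
equaliser $\iota:B\to H$. Then $\rho=m\cdot H\iota:KB\to K$ lies in $\M$, and $B$ is a monad
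with
$$\iota\cdot m^B=\rho\cdot\iota B,\qquad\iota\cdot e^B=e.$$
If $K$ has a right adjoint $R$, the base exists and is the monad $RK$.

Suppose that $\pi$ is a normal base map. A coinvariant $f:c\to Hd$ has the form
$\varphi\cdot e_c$ with $\varphi$ in $\M$, so
$\pi_d\cdot f=\varphi\cdot\pi_c\cdot e_c=f$. Dually, $g\cdot\pi_d=g$ for invariant $g$.
Hence $\pi$ is idempotent, and its splitting is both the equaliser of
$(\delta,\delta^\circ)$ and the coequaliser of $(m,m^\circ)$. In particular, the base
exists, and $\bH$ has no other normal base map.

A \emph{separability structure} on $B$ is a natural transformation $\upsilon:1\to BB$ with
$$m^B\cdot\upsilon=e^B,\qquad m^BB\cdot B\upsilon=Bm^B\cdot\upsilon B.$$
The monad $B$ is \emph{separable} if it has one.
\end{para}

\begin{proposition}\label{sep}
If the base $B$ exists, then the base maps of $\bH$ correspond bijectively to the
separability structures on $B$.
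\end{proposition}
\begin{proof}
A coinvariant $\pi$ factors uniquely as $\iota\cdot\pi_0$, and $\pi$ is invariant if and only
if $\pi_0$ is. By Lemma \ref{rep}, the equations
$$\nu=H\pi_0\cdot\delta,\qquad\nu\cdot e=\iota B\cdot\upsilon$$
therefore set up bijections between the $\pi$ satisfying \ref{def-base}(1), the natural
transformations $\nu:K\to KB$, and the natural transformations $\upsilon:1\to BB$. Note that
$\nu=mB\cdot H\iota B\cdot H\upsilon$.

We have $1*\pi=\rho\cdot\nu$. This is an endomorphism of $K$, so it is the identity if and
only if $\rho\cdot\nu\cdot e=e$. Since $\rho\cdot\nu\cdot e=\iota\cdot m^B\cdot\upsilon$,
condition \ref{def-base}(2) means $m^B\cdot\upsilon=e^B$.

Every morphism $Kc\to Kd$ has the form $\rho_d\cdot Hf$ with $f:c\to Bd$. Hence
\ref{def-base}(3) means $\pi\cdot\rho=\rho\cdot\pi B$, that is,
$\pi_0\cdot\rho=m^B\cdot\pi_0B$. Both sides of the last equation are invariant, and Lemma
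\ref{rep} turns it into $\nu\cdot\rho=Hm^B\cdot\nu B$. These two endomorphisms of $KB$ are
determined by their composites with $eB$, which are
$$\nu\cdot\iota=\iota B\cdot m^BB\cdot B\upsilon\qquad\text{and}\qquad
Hm^B\cdot\iota BB\cdot\upsilon B=\iota B\cdot Bm^B\cdot\upsilon B.$$
As $\iota B$ is monic, \ref{def-base}(3) is equivalent to the second axiom for $\upsilon$.
\end{proof}

The next lemma is a standard property of separable monads.

\begin{lemma}\label{monadic}
Suppose that $K$ has a right adjoint $R$ and that $B=RK$ is separable. Then for each $X$ in
$\M$ there is a morphism $\varphi:P\to X$ with $P$ in $\PP$ and $R\varphi$ invertible.
Moreover, the following are equivalent: $R$ is monadic; $R$ is conservative; $\PP=\M$.
\end{lemma}
\begin{proof}
The comparison functor $\widetilde R:\M\to\A_B$ satisfies $\widetilde RK=\phi_B$. The map
$\M(P,X)\to\A_B(\widetilde RP,\widetilde RX)$ is bijective for $P=Kc$, both sides being
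$\A(c,RX)$. Hence it is bijective for all $P$ in $\PP$. Each $B$-module $(n,g)$ is a retract
of $\phi_Bn$, since $Bg\cdot\upsilon_n$ is a $B$-linear section of $g$. The corresponding
idempotent comes from an idempotent on $Kn$, which splits in $\M$. So $\widetilde R$ restricts
to an equivalence $\PP\to\A_B$.

Given $X$, choose $P$ in $\PP$ and an isomorphism $\widetilde RP\to\widetilde RX$, and lift
it to $\varphi:P\to X$. If $R$ is conservative, then $\varphi$ is invertible and so $\PP=\M$.
If $\PP=\M$, then $R$ is monadic. Monadic functors are conservative.
\end{proof}

\begin{para}\label{galois}{\bf Galois maps.}
For a base map $\pi$, the transformation $\pi^\sharp$ is idempotent and
$\sigma\cdot\pi^\sharp=\sigma$. Split it as $\pi^\sharp=j\cdot l$ and put
$$\gamma_\pi=p\cdot\sigma\cdot j,\qquad\text{so that}\qquad\gamma_\pi\cdot l=p\cdot\sigma.$$
The dual construction, based on $\osi$, gives $\gamma'_\pi$.

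If the base exists, then $l$ is the coequaliser $HH\to H\ot_BH$ of the pair
$\rho H,\,H(m\cdot\iota H):HBH\rightrightarrows HH$. Indeed, from
$\delta\cdot\rho=H\rho\cdot\delta B$ and $\pi\cdot\rho=\rho\cdot\pi B$ we get
$$\pi^\sharp\cdot\rho H=Hm\cdot H\rho H\cdot H\pi BH\cdot\delta BH
=\pi^\sharp\cdot H(m\cdot\iota H).$$
Conversely, any $u$ coequalising the pair satisfies
$$u\cdot\pi^\sharp=u\cdot\rho H\cdot H\pi_0H\cdot\delta H=u\cdot(1*\pi)H=u.$$
So $\gamma_\pi$ is the Galois map $\gamma:H\ot_BH\to\oG$ considered in
\cite[Section 6]{MW}, and dually for $\gamma'_\pi$.
\end{para}

\section{Antipodes}\label{Anti}

\begin{para}\label{def-S}{\bf Definition.}
An \emph{antipode} of $\bH$ is a natural transformation $S:H\to H$ such that
$$1*S=\xi,\qquad S*1*S=S,\qquad S*1\text{ is coinvariant and invariant}.$$
This notion is self-dual. Note that $S*\xi=S$.
\end{para}

\begin{proposition}\label{key}
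Let $S$ be an antipode of $\bH$. Then
\begin{enumerate}
\item[(1)] $\pi=S*1$ is a base map;
\item[(2)] $\omega=\sigma\cdot HS\cdot\osi$;
\item[(3)] for each Hopf module $X=(a,h,\theta)$, the morphism $\wh S_X$ is coinvariant and
invariant, and $h\cdot H\wh S_X\cdot\theta=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have $1*\pi=\xi*1=1$. Moreover, $\pi_c=\wh S_{Kc}$ and $\wh S$ is natural on $\M$.

(2) Since $\sigma\cdot HS\cdot\delta=H(1*S)\cdot\delta=\omega\cdot eH$, equations
(\ref{sigma-eq}) and (\ref{E1}) give
\begin{align*}
\sigma\cdot HS\cdot\osi&=\sigma\cdot mH\cdot HHS\cdot H\delta
=\lambda\cdot H(\sigma\cdot HS\cdot\delta)\\
&=\lambda\cdot H\omega\cdot HeH=\omega\cdot mH\cdot HeH=\omega.
\end{align*}

(3) Write $\beta=\wh S_X$. By (co)associativity,
$$Hh\cdot\sigma_a=Hh\cdot\delta_a\cdot Hh,\qquad
\osi_a\cdot H\theta=H\theta\cdot m_a\cdot H\theta.$$
So (2) yields $\theta\cdot h=Hh\cdot\delta_a\cdot H\beta\cdot m_a\cdot H\theta$. Further,
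$m_a\cdot H\theta\cdot S_a\cdot\theta=\pi_a\cdot\theta$ and
$Hh\cdot\delta_a^\circ=\theta^\circ\cdot h$. Using naturality and coinvariance of $\pi$, we get
\begin{align*}
\theta\cdot\beta&=Hh\cdot\delta_a\cdot H\beta\cdot\pi_a\cdot\theta
=Hh\cdot\delta_a\cdot\pi_a\cdot H\beta\cdot\theta\\
&=Hh\cdot\delta^\circ_a\cdot\pi_a\cdot H\beta\cdot\theta
=\theta^\circ\cdot(\wh{\pi*S})_X=\theta^\circ\cdot\beta .
\end{align*}
Invariance is dual. Finally, $h\cdot H\beta\cdot\theta=\wh\xi_X=1$ by (\ref{hat-eq}) and
(\ref{xi-eq}).
\end{proof}

Part (2) has a converse. It shows that, in the presence of an antipode, $\omega$ can be
dropped from the data.

\begin{proposition}\label{no-omega}
Let $H$ be any endofunctor with a monad and a comonad structure. Suppose that $S:H\to H$
satisfies $1*S*1=1$ and $S*1*S=S$, and that $\pi=S*1$ satisfies (\ref{pi-eq}). Then
$\omega=\sigma\cdot HS\cdot\osi$ is the unique compatible weak entwining with antipode $S$.
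\end{proposition}
\begin{proof}
Since $Hm\cdot\sigma H=\sigma\cdot Hm$ and $\osi H\cdot H\delta=H\delta\cdot\osi$, we have
$$Hm\cdot\omega H\cdot H\delta=\sigma\cdot H\pi\cdot\osi
=\delta\cdot m\cdot H\pi\cdot\osi=\delta\cdot m\cdot H(1*\pi)=\delta\cdot m.$$
This is (\ref{C}), and it implies $Hm\cdot\omega H\cdot H\sigma=\sigma\cdot mH$. Hence
$$Hm\cdot\omega H\cdot H\omega=\sigma\cdot mH\cdot HHS\cdot H\osi
=\sigma\cdot HS\cdot\osi\cdot mH=\omega\cdot mH.$$
Next, $\omega\cdot eH=\sigma\cdot HS\cdot\delta=H(1*S)\cdot\delta$. This gives $\xi=1*S$ and
the first equation in (\ref{E2}). The two remaining axioms are dual to those just proved.
Uniqueness is Proposition \ref{key}(2).
\end{proof}

The following two lemmas produce antipodes and adjoints from operators on Hopf modules.

\begin{lemma}\label{recover}
Let $\D$ be a full subcategory of $\M$ containing all $Kc$ and all $\oG c$, and let $\beta$ be a
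natural endomorphism of the restriction of $U$ to $\D$. Put
$$\obe=i\cdot\beta_{\oG}\cdot p:HH\to HH,\qquad S=\ve H\cdot\obe\cdot He.$$
\begin{enumerate}
\item[(1)] We have $S*\xi=S$ and $S*1=\beta_K$.
\item[(2)] If $h\cdot H\beta_X\cdot\theta=1$ for all $X$ in $\D$, then $1*S=\xi$.
\item[(3)] If $\D=\M$, then $\beta=\wh S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $G(a,h)$ in $\D$ put $\beta_h=i\cdot\beta_{G(a,h)}\cdot p$. By \ref{G} and naturality of
$\beta$, these morphisms commute with $Hg$ for every module morphism $g$. So $\obe$ is natural
and $\obe\cdot Hm=Hm\cdot\obe H$. It follows that
$$\ve H\cdot\obe=\ve H\cdot\obe\cdot Hm\cdot HeH=m\cdot SH.$$

(1) As $\obe\cdot\kappa=\obe$ and $\kappa\cdot He=H\xi\cdot\delta$, we get
$$S=\ve H\cdot\obe\cdot\kappa\cdot He=m\cdot SH\cdot H\xi\cdot\delta=S*\xi.$$
Naturality of $\beta$ with respect to $p\cdot\sigma$ gives
$\obe\cdot\sigma=\sigma\cdot\beta_KH$. Therefore
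$$S*1=\ve H\cdot\obe\cdot\sigma\cdot He=m\cdot\beta_KH\cdot He=\beta_K.$$

(2) For $X=\oG c$ the hypothesis reads $\lambda\cdot H\obe\cdot\delta H=\kappa$. By
(\ref{eps-lambda}),
$$\xi=\ve H\cdot\kappa\cdot He=m\cdot H(\ve H\cdot\obe)\cdot\delta H\cdot He
=m\cdot HS\cdot\delta=1*S.$$

(3) Naturality with respect to $p\cdot\theta$ gives $\theta\cdot\beta_X=\beta_h\cdot\theta$.
Since $h$ is a module morphism, $\beta_h\cdot Hh=Hh\cdot\obe_a$. Hence
$$\beta_X=\ve_a\cdot\beta_h\cdot Hh\cdot He_a\cdot\theta
=\ve_a\cdot Hh\cdot\obe_a\cdot He_a\cdot\theta=h\cdot S_a\cdot\theta.\qedhere$$
\end{proof}

\begin{lemma}\label{adj}
Let $\beta:U\to U$ be natural with coinvariant components and $\beta_K\cdot e=e$. Then $\beta$
is idempotent and its splitting is a right adjoint of $K$. Dually, if the components are
invariant and $\ve\cdot\beta_K=\ve$, then $\beta$ is idempotent and its splitting is a left
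adjoint of $K$.
\end{lemma}
\begin{proof}
A coinvariant $f:c\to a$ equals $\varphi\cdot e_c$ for some $\varphi:Kc\to X$, so
$\beta_X\cdot f=\varphi\cdot\beta_{Kc}\cdot e_c=f$. Thus $\beta_X$ is idempotent, and the
morphisms fixed by it are exactly the coinvariant ones. Its splitting is therefore an equaliser
of $(\theta,\theta^\circ)$.
\end{proof}

\section{The Fundamental Theorem}\label{Fund}

By Rafael's theorem \cite{Ra}, a right adjoint functor is \emph{separable} if and only if the
counit has a natural section, and dually for left adjoints. We use this as the definition.

\begin{named}\label{main}{\bf Fundamental Theorem.}
Let $\bH$ be a compatible weak entwining on a Cauchy complete category $\A$.

{\rm(1)} The following are equivalent:
\begin{enumerate}
\item[(a)] $\bH$ has an antipode;
\item[(b)] $\bH$ has a base map $\pi$ for which $\gamma_\pi$ is invertible;
\item[(c)] $\bH$ has a base map $\pi$ for which $\gamma'_\pi$ is invertible;
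\item[(d)] $\bH$ has a base map, and each $\oG c$ is a retract of a free Hopf module.
\end{enumerate}
In this case $S\mapsto S*1$ is a bijection from antipodes to base maps, and $\gamma_\pi$,
$\gamma'_\pi$ are invertible for every base map $\pi$.

{\rm(2)} If $K$ has a right adjoint $R$ and $B=RK$, these conditions are also equivalent to
each of the following:
\begin{enumerate}
\item[(e)] $R$ is separable;
\item[(f)] $B$ is separable and every Hopf module is a retract of a free one;
\item[(g)] $B$ is separable and $R$ is monadic;
\item[(h)] $B$ is separable and $R$ is conservative.
\end{enumerate}
Then $\M\simeq\A_B$, and antipodes correspond bijectively to separability structures on $B$.

{\rm(3)} If $K$ has a left adjoint $L$, the duals of the statements in {\rm(2)} hold. In
particular, $\bH$ has an antipode if and only if $LK$ is coseparable and $L$ is comonadic.
\end{named}
\begin{proof}
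(a)$\Rightarrow$(b). Let $S$ be an antipode and $\pi=S*1$. Then $\sigma\cdot S^\sharp=\kappa$
and $S^\sharp\cdot\sigma=\pi^\sharp$, so $l\cdot S^\sharp\cdot i$ is inverse to $\gamma_\pi$.

(b)$\Rightarrow$(a). Put $t=j\cdot\gamma_\pi^{-1}\cdot p$. Then
$$t\cdot\sigma=\pi^\sharp,\qquad\sigma\cdot t=\kappa,\qquad
\pi^\sharp\cdot t=t=t\cdot\kappa.$$
Since $\sigma$, $\kappa$ and $\pi^\sharp$ satisfy (\ref{bilin}), so does $t$:
\begin{align*}
\delta H\cdot t&=H\pi^\sharp\cdot\delta H\cdot t=Ht\cdot\delta H\cdot\sigma\cdot t
=Ht\cdot H\kappa\cdot\delta H=Ht\cdot\delta H,\\
t\cdot Hm&=t\cdot Hm\cdot\kappa H=t\cdot\sigma\cdot Hm\cdot tH
=Hm\cdot\pi^\sharp H\cdot tH=Hm\cdot tH.
\end{align*}
Hence $t=S^\sharp$ for some $S$ with $S*1=\pi$, $1*S=\xi$ and $S*\xi=S$. This is an antipode.

(a)$\Leftrightarrow$(c) is dual to (a)$\Leftrightarrow$(b).

(a)$\Rightarrow$(d). By Proposition \ref{key}, $S*1$ is a base map and
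$\ve H\cdot i\cdot\wh S_{\oG}$ is invariant. By (\ref{hat-G}) the latter equals
$m\cdot SH\cdot i$. The morphism $\oG c\to K(Hc)$ attached to it by Lemma \ref{rep} is
$S^\sharp\cdot i$. It is a section of $p\cdot\sigma$, because
$p\cdot\sigma\cdot S^\sharp\cdot i=p\cdot\kappa\cdot i=1$.

(d)$\Rightarrow$(a). Let $\pi$ be any base map. For $P$ in $\PP$ choose $s:P\to Kc$ and
$r:Kc\to P$ in $\M$ with $r\cdot s=1$, and put $\beta_P=r\cdot\pi_c\cdot s$. For
$\varphi:P\to P'$, with choices $s':P'\to Kc'$ and $r'$, condition \ref{def-base}(3) gives
$$\varphi\cdot\beta_P=r'\cdot(s'\cdot\varphi\cdot r)\cdot\pi_c\cdot s
=r'\cdot\pi_{c'}\cdot s'\cdot\varphi\cdot r\cdot s=\beta_{P'}\cdot\varphi.$$
So $\beta$ is independent of the choices and natural on $\PP$, and $\beta_K=\pi$. Moreover,
$h\cdot H\beta_P\cdot\theta=r\cdot(1*\pi)_c\cdot s=1$. Lemma \ref{recover} with $\D=\PP$ now
provides an antipode $S$ with $S*1=\pi$.

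This also shows that $S\mapsto S*1$ is surjective, so that $\gamma_\pi$ and $\gamma'_\pi$ are
invertible for all $\pi$. If $S$ and $S'$ are antipodes with $S*1=S'*1$, then
$S=S*1*S=S'*\xi=S'$. This proves (1).

Now assume that $R$ exists.

(a)$\Rightarrow$(e). By Proposition \ref{key}(3), $\wh S_X=\iota_X\cdot g_X$ for a unique $g_X$.
Since $\iota_X$ is monic, $g_X$ is invariant and natural in $X$. So
$Hg_X\cdot\theta:X\to KRX$ is a natural morphism in $\M$. Its composite with the counit is
$h\cdot H\wh S_X\cdot\theta=1$.

(e)$\Rightarrow$(f). Clearly $X$ is a retract of $KRX$. By Lemma \ref{rep}, a natural section
of the counit has the form $Hg_X\cdot\theta$ with $g_X$ invariant and natural. Then
$\beta_X=\iota_X\cdot g_X$ is natural, coinvariant and invariant, and
$h\cdot H\beta_X\cdot\theta=1$. Hence $\beta_K$ is a base map, and $B$ is separable by
Proposition \ref{sep}.

(f)$\Rightarrow$(d) follows from Proposition \ref{sep}, and (f), (g), (h) are equivalent by
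Lemma \ref{monadic}. The last assertion in (2) follows from (1) and Proposition \ref{sep}.
Part (3) is dual to (2).
\end{proof}

The right adjoint exists whenever $\A$ has equalisers. In the presence of a normal base map,
no assumption on adjoints or on separability is needed.

\begin{corollary}\label{normal}
If $\bH$ has a normal base map $\pi$, with base $B$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is an $S$ with $1*S=\xi$, $S*1=\pi$ and $S*1*S=S$;
\item[(b)] $K$ has a conservative right adjoint;
\item[(c)] $K$ has a conservative left adjoint;
\item[(d)] every Hopf module is a retract of a free one;
\item[(e)] each $\oG c$ is a retract of a free Hopf module;
\item[(f)] $\gamma$ is invertible;
\item[(g)] $\gamma'$ is invertible.
\end{enumerate}
Then $S$ is unique. The splitting of $\wh S$ is both left and right adjoint to $K$, it is
monadic and comonadic, and $\M\simeq\A_B$.
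\end{corollary}
\begin{proof}
By Theorem \ref{main}(1), each of (a), (e), (f), (g) says that $\bH$ has an antipode, and $S$
in (a) is unique. If (a) holds, Proposition \ref{key} and Lemma \ref{adj} show that the
splitting of $\wh S$ is a two-sided adjoint of $K$. Theorem \ref{main}(2),(3) then gives (b),
(c), (d) and the final assertions. Clearly (d) implies (e). Since $B$ is separable by
Proposition \ref{sep}, (b) implies \ref{main}(h) and hence (a). Dually, (c) implies (a).
\end{proof}

Without the axiom $1*S=\xi$ one can still describe when the two adjoints agree.

\begin{theorem}\label{frob}
If $\bH$ has a normal base map $\pi$, the following are equivalent:
\begin{enumerate}
\item[(a)] $K$ is Frobenius, that is, some functor is both left and right adjoint to $K$;
\item[(b)] there is an $S:H\to H$ with
$$S*1=\pi,\qquad\omega\cdot SH\cdot\delta=\delta^\circ\cdot S,\qquad
m\cdot SH\cdot\omega=S\cdot m^\circ.$$
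\end{enumerate}
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(a). For a Hopf module $X$,
$$\theta\cdot\wh S_X=Hh\cdot\omega_a\cdot S_{Ha}\cdot\delta_a\cdot\theta
=Hh\cdot\delta_a^\circ\cdot S_a\cdot\theta=\theta^\circ\cdot\wh S_X.$$
So $\wh S_X$ is coinvariant and, dually, invariant. As $\wh S_K=\pi$ is normal, Lemma \ref{adj}
applies.

(a)$\Rightarrow$(b). Let $\iota:R\to U$ and $q:U\to L$ be the universal coinvariant and
invariant morphisms, and put $\varsigma=q\cdot\iota$. By \ref{base}, $\varsigma$ is invertible
on free Hopf modules, and hence on $\PP$. For any $X$, Proposition \ref{sep} and Lemma
\ref{monadic} give $\varphi:P\to X$ with $P$ in $\PP$ and $R\varphi$ invertible. Since
$L\cong R$, the morphism $L\varphi$ is invertible too, and so is
$\varsigma_X=L\varphi\cdot\varsigma_P\cdot(R\varphi)^{-1}$.

Thus $\beta=\iota\cdot\varsigma^{-1}\cdot q$ is natural, coinvariant and invariant, and
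$\beta_K=\pi$. By Lemma \ref{recover}, $\beta=\wh S$ with $S*\xi=S$ and $S*1=\pi$. Coinvariance
of $\beta_{\oG}$ gives
$$\delta H\cdot\obe=H\lambda\cdot\delta HH\cdot eHH\cdot\obe.$$
Applying $H\ve H$ and using (\ref{eps-lambda}) yields
$\obe=\delta^\circ\cdot\ve H\cdot\obe$, so $\obe\cdot He=\delta^\circ\cdot S$. On the other
hand, $\obe\cdot He=\omega\cdot SH\cdot\delta$ by (\ref{hat-G}). This is the second equation in
(b).

The dual argument gives an $S'$ which satisfies the third equation, with $\beta=\wh{S'}$ and
$S'*\xi=S'$. By (\ref{hat-G}), $S'=S'*\xi=\ve H\cdot\obe\cdot He=S$.
\end{proof}

For a bialgebra, the last two equations in (b) are left-handed forms of identities in
\cite[Section 2]{Sa}. There they characterise one-sided antipodes which are anti-multiplicative
and anti-comultiplicative.

\section{Weak braided bimonads and examples}\label{Braid}

\begin{para}\label{braided}{\bf Weak braided bimonads.}
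Let $H$ be a weak braided bimonad \cite[6.2]{MW} with weak Yang-Baxter operator $\tau$. Put
$\omega=mH\cdot H\tau\cdot\delta H$ and
$$\oxi=H\ve\cdot Hm\cdot\tau H\cdot H\delta\cdot He,\qquad
\chi=H\ve\cdot\delta^\circ,\qquad\ochi=m^\circ\cdot He.$$
We need the following facts from \cite[5.12, 6.4, 6.5]{MW}, which go back to \cite{AVR}: $\omega$
is a compatible weak entwining, and
\begin{gather*}
\oxi\cdot e=e,\qquad\ve\cdot\oxi=\ve,\qquad 1*\oxi=1,\\
\oxi\cdot m\cdot\oxi H=\oxi\cdot m,\qquad\oxi H\cdot\delta\cdot\oxi=\delta\cdot\oxi,\\
\delta^\circ=\chi H\cdot\delta,\qquad m^\circ=m\cdot\ochi H,\qquad
\chi\cdot\oxi=\oxi,\qquad\oxi\cdot\chi=\chi,\qquad\oxi\cdot\ochi=\oxi.
\end{gather*}
\end{para}

\begin{proposition}\label{br-normal}
For a weak braided bimonad, $\oxi$ is a normal base map.
\end{proposition}
\begin{proof}
Coinvariance and invariance follow from
\begin{gather*}
\delta^\circ\cdot\oxi=\chi H\cdot\oxi H\cdot\delta\cdot\oxi=\delta\cdot\oxi,\\
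\oxi\cdot m^\circ=\oxi\cdot m\cdot\oxi H\cdot\ochi H=\oxi\cdot m.
\end{gather*}
It remains to check \ref{def-base}(3). A coinvariant $f:c\to Hd$ satisfies
$f=H\ve_d\cdot\delta^\circ_d\cdot f=\chi_d\cdot f$, and so $\oxi_d\cdot f=f$. Let
$\varphi=m_d\cdot Hf:Kc\to Kd$ be a morphism in $\M$. Then $\varphi\cdot\oxi_c$ is coinvariant,
whence
$$\varphi\cdot\oxi_c=\oxi_d\cdot\varphi\cdot\oxi_c
=\oxi_d\cdot m_d\cdot\oxi_{Hd}\cdot Hf=\oxi_d\cdot\varphi.\qedhere$$
\end{proof}

So Corollary \ref{normal} and Theorem \ref{frob} apply to all weak braided bimonads, and
\ref{normal}(a) is then the definition of a weak braided Hopf monad in \cite[7.1]{MW}. This
gives \cite[Theorem 7.6]{MW}. It also gives \cite[Theorem 7.8]{MW} without the hypothesis that
$H$ preserves (co)equalisers, and with ``(co)monadic'' weakened to ``conservative''.

\begin{para}\label{family}{\bf Entwinings with prescribed base.}
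The following is a variation on the weak Hopf algebra $B^{\rm op}\ot B$ of a separable algebra
\cite{BNS}. Let $\A$ be the category of vector spaces over a field $k$. Take any two algebras
$E$ and $B$ of the same finite dimension $n\ge1$, and any nondegenerate pairing
$\langle-,-\rangle:E\times B\to k$, with dual bases $x_l\in E$ and $b_l\in B$. Let $H$ be the
functor of tensoring with the algebra $E\ot B$, in which we write $xb$ for $x\ot b$. Define
\begin{gather*}
\delta(xb)=\sum_lxb_l\ot x_lb,\qquad\ve(xb)=\langle x,b\rangle,\\
\xi(xb)=\langle1,b\rangle x,\qquad\omega(u\ot v)=\delta(u\,\xi(v)).
\end{gather*}
Then $(\delta,\ve)$ is a matrix coalgebra structure, and
$$\delta(ub)=\delta(u)(1\ot b),\qquad(\xi\ot1)\delta(xb)=x\ot b.$$
These two formulas give (\ref{C}), which implies the first equation in (\ref{E1}). Both sides of
the second equation in (\ref{E1}) send $u\ot xb$ to $\langle1,b\rangle(\delta\ot1)\delta(ux)$.
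The equations (\ref{E2}) are immediate. So $\bH$ is a compatible weak entwining, and $K$ has both
adjoints.
\end{para}

\begin{proposition}\label{example}
In the situation of \ref{family}:
\begin{enumerate}
\item[(1)] the base is $B\ot-$, the right adjoint of $K$ is monadic, and the Galois map
$\gamma:H\ot_BH\to\oG$ is invertible;
\item[(2)] $\bH$ has an antipode if and only if the algebra $B$ is separable;
\item[(3)] the left adjoint of $K$ is comonadic if and only if $B$ is self-injective;
\item[(4)] if $E\not\cong B^{\rm op}$, then no $\tau$ makes $H$ a weak braided bimonad.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) As a comodule over a matrix coalgebra, a Hopf module $X$ has the form $E\ot N$, with
$\theta(x\ot z)=\sum_lxb_l\ot(x_l\ot z)$. Equation (\ref{xi-eq}) says that
$x\cdot(1\ot z)=x\ot z$. Since $\theta^\circ(w)=\sum_lb_l\ot x_lw$, the elements $1\ot z$ are
coinvariant. There are no others, because $\theta(w)\in B\ot X$ forces $w\in1\ot N$. Thus
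$RX\cong N$ and $RK=B\ot-$, and the counit induces an isomorphism $(E\ot B)\ot_BRX\to X$.
Conversely, $\delta$ is right $B$-linear. So for each $B$-module $N$, the space
$(E\ot B)\ot_BN=E\ot N$ is a Hopf module with coinvariants $N$. Hence $R$ is monadic.

We have $\kappa(u\ot v)=\sigma(\xi(u)\ot v)$ and $\kappa\cdot\sigma=\sigma$, so $\gamma$ is
surjective. Under the identification of its domain with $E\ot(E\ot B)$, it sends $x\ot v$ to
$\sum_lxb_l\ot x_lv$. The map $\xi\ot1$ returns $x\ot v$, so $\gamma$ is injective.

(2) follows from (1) and Theorem \ref{main}.

(3) By (1) we may identify $K$ with the free $B$-module functor, whose left adjoint is
$L=B^*\ot_B-$. If $L$ is comonadic, it is exact, since the comonad $B^*\ot-$ is exact. Then $B^*$
is a projective right $B$-module, so $B$ is self-injective. Conversely, if $B$ is self-injective,
then $B^*$ is a projective generator. So $L$ is exact and faithful, and hence comonadic.

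(4) Weak braided bimonads satisfy $\ve(uvw)=\sum\ve(uv_{(1)})\ve(v_{(2)}w)$ by
\cite[6.2(6)]{MW}, an axiom which does not involve $\tau$. For $y\in E$ define $t_y:B\to B$ by
$\langle x,t_y(b)\rangle=\langle xy,b\rangle$. For $u=xb$, $v=1$ and $w=yb'$ the axiom reads
$\langle x,t_y(bb')\rangle=\langle x,b\,t_y(b')\rangle$. So $y\mapsto t_y$ is an injective algebra
map $E\to{\rm End}({}_BB)\cong B^{\rm op}$. It is bijective, as the dimensions agree.
\end{proof}

\begin{para}\label{conseq}{\bf Consequences.}
(1) Take $B=k^n$ with primitive idempotents $p_1,\dots,p_n$, and $E=k[t]/(t^n)$, where $n\ge2$.
Choose the pairing so that $\langle1,p_i\rangle=1$ for all $i$. The separability structure
$\sum_ip_i\ot p_i$ corresponds to the base map $\pi(u)=\sum_i\ve(up_i)p_i$, which is normal. Here
$\bH$ has an antipode and $\xi\ne e\cdot\ve$, and $H$ is not a weak braided bimonad. So already
Corollary \ref{normal} covers cases outside both \cite{MW} and \cite{MW-Bim}.

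(2) For $B=k[t]/(t^2)$, the right adjoint is monadic, the left adjoint is comonadic, and $\gamma$
is invertible. Yet there is no antipode, and the Hopf module corresponding to the $B$-module $k$
is not a retract of a free one. Thus separability cannot be removed from \ref{main}(g),(h).

(3) If $B$ is the algebra of upper triangular $2\times2$ matrices, the right adjoint is monadic
and the left adjoint is not comonadic. So conditions (b) and (c) of \cite[Theorem 7.6]{MW} are not
equivalent for general compatible weak entwinings.
\end{para}

\begin{para}\label{no-adjoint}{\bf An antipode without a right adjoint.}
Let $k$ be the field with four elements, let $t\in k\setminus\{0,1\}$, and let $\A$ be the category
of finite dimensional projective modules over the group algebra $kC_2$. The group $C_2$ acts on the
algebra $V=k\times k$ by interchanging the factors. Make $V$ a coalgebra by declaring the basis
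vectors $(1,t)$ and $(t,1)$ to be grouplike, and let $S$ send each of them to its inverse. All these
maps are equivariant, and $1*S=S*1=e\cdot\ve$ satisfies (\ref{pi-eq}). By Proposition
\ref{no-omega}, $H=V\ot-$ is a compatible weak entwining on $\A$ with antipode $S$.

Since $V\cong kC_2$, the triple $X=(V,m,\delta)$ is a Hopf module in $\A$. An element $z\in V$ is
coinvariant if and only if $\sigma(z\ot1)=\sigma(1\ot z)$. As $\sigma$ is invertible, this means
$z\in k1$. So $\M(K(kC_2),X)$ has four elements. A right adjoint $R$ of $K$ would give a projective
module $RX$ of dimension one, which does not exist. Hence the existence of $R$ has to be assumed in
Theorem \ref{main}(2).
\end{para}

\end{document}
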